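# Thresholds for random geometric graphs, uniformly in the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan proved that monotone properties of random geometric graphs have thresholds on spheres, tori and cubes of fixed dimension. We remove the restriction on the dimension. On spheres and tori of any dimension d = d(n), every isomorphism-invariant monotone property has a threshold in the edge probability, with absolute constants. For labelled properties on spheres, we determine the order of the widest possible threshold window. All such properties have thresholds in the edge probability if and only if min{d, (log n)²/d} is bounded. Thresholds in the radius always exist, and on spheres and tori they are sharp when d → ∞. We also extend Narayanan's theorem to every compact connected Riemannian manifold of dimension at least two.

## 1. Introduction

Let $(M,\rho,\mu)$ be a metric probability space. The graph $G_M(n,r)$ is formed by sampling $x_1,\dots,x_n$ independently from $\mu$ and joining $i$ to $j$ when $\rho_{ij}:=\rho(x_i,x_j)\le r$.

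A *property* is a family $\mathcal F$ of graphs on $[n]$ that is closed under adding edges and is neither empty nor the family of all graphs. It is *symmetric* if it is invariant under relabelling the vertices. Its *hitting radius* is
$$R=\min_{F\in\mathcal F}\ \max_{ij\in E(F)}\rho_{ij},$$
so $G_M(n,r)\in\mathcal F$ exactly when $R\le r$.

On the round sphere $S^d$ or the standard flat torus $\mathbb T^d$, let $p(r)$ be the measure of a ball of radius $r$. We write $G_d(n,p)$ for the graph with edge probability $p=p(r)$.

### Previous results

Bollobás and Thomason [4] proved that every property has a threshold in the Erdős–Rényi graph. Perkins [15, Conjecture 16] conjectured the same for the spherical graph $G_d(n,p)$.

McColm [12] had treated dimension one. Goel, Rai and Krishnamachari [7] had bounded the additive width of the threshold window for symmetric properties in fixed dimension. The best general result is due to Narayanan [14]: every property has a threshold on spheres, tori and cubes of **fixed** dimension. His constants deteriorate as $d$ grows.

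For growing dimension, Bangachev and Bresler [2] sandwich the spherical graph between Erdős–Rényi graphs. This transfers a sharp threshold $p=\Omega(1/n)$ when $d\gg\max\{np\log^4n,\log^5n\}$. Hu [9] obtains dimension-uniform results for connectivity. I know of no earlier threshold theorem covering general properties in all dimensions.

### New results

Throughout, $C,c>0$ are absolute constants whose values may change. A real random variable $W$ has *width $O(\sigma)$* if, for some number $m$,
$$\mathbb P(|W-m|\ge t)\le Ce^{-ct/\sigma}\qquad(t\ge0).$$
After adjusting the constants, $m$ may be taken to be any median of $W$.

**Theorem 1.** *Let $M$ be $S^d$ or $\mathbb T^d$, with $d\ge1$ and $n\ge2$ arbitrary. For every symmetric property, $\log p(R)$ has width $O(1)$. That is, if $\mathbb P(G_d(n,p_c)\in\mathcal F)=1/2$, then for all $\kappa\ge1$,*
$$\mathbb P\big(G_d(n,p_c/\kappa)\in\mathcal F\big)\le C\kappa^{-c},\qquad 
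\mathbb P\big(G_d(n,\min\{1,\kappa p_c\})\in\mathcal F\big)\ge1-C\kappa^{-c}.$$

Thus Perkins's conjecture holds for symmetric properties along every sequence $d(n)$. Without symmetry the answer is different. Put
$$w(n,d)=\min\Big\{\sqrt d,\ 1+\frac{\log n}{\sqrt d}\Big\}.$$

**Theorem 2.** *Let $M$ be $S^d$ or $\mathbb T^d$, with $d,n\ge2$.*

*(a) For every property, $\log R$ has width $O(d^{-1/2})$.*

*(b) For every property, $\log p(R)$ has width $O(w(n,d))$.*

*(c) On $S^d$, the bound in (b) is optimal for all $n$ and $d$. There are a property $\mathcal F$ and $0<p_-<p_+$ with $\log(p_+/p_-)\ge c\,w(n,d)$ such that*
$$c\le\mathbb P(G_d(n,p)\in\mathcal F)\le1-c\qquad\text{for all }p\in[p_-,p_+].$$

By (a), every property has a sharp threshold in the radius whenever $d\to\infty$. The order $d^{-1/2}$ is attained by the property of containing a given edge.

By (b) and (c), all sequences of properties on $S^{d(n)}$ have thresholds in $p$ **if and only if** $\min\{d,(\log n)^2/d\}$ is bounded. In particular, the labelled version of the conjecture fails for $1\ll d\ll\log^2n$.

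The last result concerns Narayanan's question of which spaces admit thresholds [14, Question 6.1].

**Theorem 3.** *(a) On the cube $[0,1]^d$, $\log R$ has width $O(1)$ for every property, uniformly in $n,d\ge2$.*

*(b) Let $N$ be a compact connected smooth Riemannian manifold of dimension at least two, possibly with boundary. Equip it with its geodesic distance and a probability measure with positive Lipschitz density. Then $\log R$ has width $O(\sigma_N)$ for every $n$ and every property, where $\sigma_N<\infty$ depends only on the space. In particular, $N$ admits thresholds.*

### Method

The idea of moving all the points by a common volume-preserving map is Narayanan's. We also use his theorem for $2\le d<100$.

The main new tool is Proposition 6, an inequality for infinitesimal shears that gains a factor $d^2$, uniformly in $n$. It is proved by a positive-commutator argument in the spirit of Mourre [13]. It controls the part of a function lying at Laplace eigenvalues above $d$.

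For symmetric properties, the remaining part is handled by the hypercontractive method of Talagrand [16], in the semigroup form of [5], with symmetry used as by Friedgut and Kalai [6]. Labelled properties need a separate duality argument.

## 2. Preliminaries

Theorems 1 and 2 are invariant under rescaling. In Sections 2–5, $M$ is the sphere of radius $\sqrt d$ in $\mathbb R^{d+1}$ or the torus $(\mathbb R/2\pi\mathbb Z)^d$. Functions are real-valued, and $\|\cdot\|$ is the $L^2$ norm.

On $M^n$, let $\nabla_i$ and $H_i=-\Delta_i$ act in the variable $x_i$. Put $H=\sum_iH_i$ and $T_t=e^{-tH}$. We use the following standard facts, valid for all $n\geq 1$; see [1, Chapters 3–5].

- The least nonzero eigenvalue of $H$ is $1$.
- The logarithmic Sobolev inequality $\operatorname{Ent}(f^2)\le2\|\nabla f\|^2$ holds. Consequently $\|T_tf\|_2\le\|f\|_{1+e^{-2t}}$, and every mean-zero $1$-Lipschitz function $u$ satisfies $\mathbb P(|u|\ge t)\le2e^{-t^2/2}$.
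- Since $M$ has nonnegative Ricci curvature, $|\nabla_iT_tf|\le T_t|\nabla_if|$.

A *test function* is a $C^1$ function on $\mathbb R$ with compactly supported derivative. The next lemma is the Gromov–Milman argument [8].

**Lemma 4.** *If $\operatorname{Var}g(W)\le\sigma^2\,\mathbb E g'(W)^2$ for all test functions $g$, then $W$ has width $O(\sigma)$.*

*Proof.* Let $s$ be at least a median of $W$. Choose $g$ equal to $0$ on $(-\infty,s]$ and to $1$ on $[s+4\sigma,\infty)$, with $|g'|\le1/(2\sigma)$. Then
$$\tfrac12\mathbb P(W\ge s+4\sigma)\le\operatorname{Var}g(W)\le\tfrac14\mathbb P(W>s).$$
Iterate, and treat the lower tail in the same way. ∎

### The critical pair

The function $R$ is Lipschitz on $M^n$. On an open set of full measure, the distances $\rho_{ij}$ are smooth and pairwise distinct. There $R=\rho_{ij}$ for a unique, locally constant pair $\{i,j\}$, which we call *critical*. The vector $\xi_{ij}=\nabla_i\rho_{ij}$ has length one.

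Write $Y=\log p(R)$. Each $p(\rho_{ij})$ is uniform on $[0,1]$. Hence $R$ has an absolutely continuous law, and
$$\mathbb P(Y\le-2\log n-t)\le e^{-t}.\tag{1}$$

### Volumes of balls

The function $\log p(r)$ is concave on $(0,\pi\sqrt d]$. On the sphere, this holds because $p$ is the distribution function of a log-concave density, proportional to $\sin^{d-1}(r/\sqrt d)$. On the torus, it follows from the Brunn–Minkowski inequality for the intersections of Euclidean balls with $[-\pi,\pi]^d$. Let $h(r)$ be the left derivative of $\log p(r)$.

**Lemma 5.** *With $p=p(r)$, we have*
$$rh(r)\le d,\qquad p\le(r/\sqrt d)^d,\qquad h(r)^2\le Cp^{-2/d}\log(e/p).$$

*Proof.* By Bishop–Gromov comparison, $p(r)/r^d$ is nonincreasing and at most $\omega_d/\operatorname{vol}M$, where $\omega_d$ is the volume of the Euclidean unit ball. Moreover $\operatorname{vol}M\ge\omega_dd^{d/2}$. For the sphere this follows by projection, and for the torus from $\omega_dd^{d/2}\le(2\pi e)^{d/2}$. This proves the first two bounds.

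Together they give $h(r)^2\le d\,p^{-2/d}$. If $p<4e^{-d/8}$, then $d\le12\log(e/p)$, and the third bound follows. So assume $p\ge4e^{-d/8}$ and $h(r)>0$.

Let $\rho$ denote the distance from a base point, chosen to be $0$ on the torus. Define
$$u=\sqrt d\cos(\rho/\sqrt d)\ \text{ on the sphere},\qquad u=d^{-1/2}\sum_k\cos\theta_k\ \text{ on the torus},$$
where $\theta\in[-\pi,\pi]^d$. Then $u$ is $1$-Lipschitz and $-\Delta u=u$. We also have
$$-\nabla u\cdot\nabla\rho\ge|\nabla u|^2/\pi,\qquad \mu(|\nabla u|^2<1/4)\le2e^{-d/8}.\tag{2}$$
On the sphere, (2) follows from $-\nabla u\cdot\nabla\rho=|\nabla u|=\sqrt{1-u^2/d}$ and the tail bound for $u$. On the torus, it follows from $\theta_k\sin\theta_k\ge\sin^2\theta_k$, from $|\theta|\le\pi\sqrt d$, and from Hoeffding's inequality.

Let $\nu$ be $\mu$ conditioned on $\{\rho\le r\}$. By (2) and integration by parts against $(r-\rho)_+$,
$$\frac1{8\pi}\le\mathbb E_\nu[-\nabla u\cdot\nabla\rho]=\mathbb E_\nu[u\,(r-\rho)].$$
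Concavity of $\log p$ gives $\nu(r-\rho\ge t)\le e^{-th(r)}$, so $\mathbb E_\nu(r-\rho)^2\le2/h(r)^2$. Also
$$\mathbb E_\nu u^2\le\int_0^\infty\min\{1,2e^{-s/2}/p\}\,ds=2+2\log(2/p).$$
Cauchy–Schwarz now gives $h(r)^2\le C\log(e/p)$. ∎

In particular, $Y$ is a $d$-Lipschitz function of $\log R$.

### Bounded dimensions

Narayanan proves the following [14, Lemma 2.1 and Propositions 3.3, 5.3, 5.4]. For each $d\ge2$ there are $\kappa_d>1$ and $\eta_d<1$ such that, for every $n$, every property, every $r>0$ and every integer $t\ge0$,
$$\mathbb P(R\le r)\,\mathbb P(R>\kappa_d^tr)\le\eta_d^t.$$
Apply this with $r$ a median of $R$, and then with $\kappa_d^tr$ a median. It follows that $\log R$ and $Y$ have width $O(1)$ for $2\le d<100$. This proves Theorems 1, 2(a) and 2(b) in that range.

For Theorem 1 with $d=1$, we use exponential spacings (compare [12]). The gaps between consecutive points have the law of $(2\pi E_k/\sum_lE_l)_k$, where the $E_k$ are independent standard exponentials. For a symmetric property, $Y$ is a function of $(\log E_k)_k$. This function is $2$-Lipschitz in the supremum norm, and hence in the Euclidean norm.

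The law of $\log E_k$ is log-concave, so it satisfies a Poincaré inequality [3]. That inequality tensorises, and Lemma 4 applies.

**In Sections 3–5 we assume $d\ge100$.**

## 3. An inequality for shears

We fix functions $\phi_b$ and Killing fields $K_a$ on $M$.

- On the sphere, the $\phi_b$ are the $d+1$ Euclidean coordinates $z_k$. The $K_a$ are the fields $d^{-1/2}(z_k\partial_l-z_l\partial_k)$ for $k<l$.
- On the torus, the $\phi_b$ are the $2d$ functions $\cos\theta_k$ and $\sin\theta_k$. The $K_a$ are the fields $\partial/\partial\theta_k$.

Put $D_b=\nabla\phi_b\cdot\nabla$. In both cases $(\phi_b)_b$ is a Riemannian isometric embedding, and direct calculation gives
$$-\Delta\phi_b=\phi_b,\qquad\sum_b\phi_b^2=\sum_b|\nabla\phi_b|^2=d,\qquad|\nabla\phi_b|\le1,\tag{3}$$
$$\sum_b(D_bg)^2=\sum_a(K_ag)^2=|\nabla g|^2.\tag{4}$$
Each $K_a$ is skew-adjoint, commutes with $\Delta$, and annihilates all but two of the $\phi_b$.

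Let $\alpha=(a,b)$ range over the pairs with $K_a\phi_b=0$. For these pairs the shear $\phi_bK_a$ is divergence-free. A superscript $i$ will indicate that an operator acts in the variable $x_i$. Define
$$X_\alpha=\sum_{i=1}^n\phi_b(x_i)K_a^i,\qquad\mathcal E(f)=\sum_\alpha\|X_\alpha f\|^2,\qquad Q(f)=\langle f,H(H+d)^{-1}f\rangle.$$

**Proposition 6.** *For $d\ge100$, every $n\geq1$ and every Lipschitz function $f$ on $M^n$,*
$$Q(f)\le\frac{192}{d^2}\,\mathcal E(f).$$

*Proof.* Both sides are continuous in the Sobolev norm $W^{1,2}$. We may therefore work on finite sums of eigenfunctions of $H$. All the operators below preserve this space.

Put $L=H+d$ and $B_\alpha=[H,X_\alpha]$. The operator $X_\alpha$ is skew-symmetric, and $B_\alpha$ is symmetric.

On $M$ we have $D_b^*=\phi_b-D_b$ and
$$[-\Delta,\phi_b]=\phi_b-2D_b=D_b^*-D_b.$$
For $\alpha=(a,b)$, the field $K_a$ commutes with $\Delta$ and $\phi_b$. It therefore commutes with $D_b$, with $D_b^*$, and with $[D_b,\phi_b]=|\nabla\phi_b|^2$. Hence
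$$B_\alpha=\sum_i\big((D_b^i)^*-D_b^i\big)K_a^i,\qquad[B_\alpha,X_\alpha]=-2\sum_i|\nabla\phi_b(x_i)|^2(K_a^i)^2.\tag{5}$$

**Step 1: the double commutator is large.** For each $a$, only two indices $b$ are excluded. So (3), (4) and (5) give
$$\sum_\alpha\langle f,[B_\alpha,X_\alpha]f\rangle\ge2(d-2)\langle f,Hf\rangle.\tag{6}$$

**Step 2: the single commutator is small.** We claim that
$$\sum_\alpha\|B_\alpha f\|^2\le4\langle f,HLf\rangle.\tag{7}$$
Write $B_\alpha=U_\alpha-V_\alpha$, where $U_\alpha=\sum_i(D_b^i)^*K_a^i$ and $V_\alpha=\sum_iD_b^iK_a^i$. Expand $\|U_\alpha f\|^2$ and $\|V_\alpha f\|^2$ as double sums over $i,j$.

By (3), $\sum_b\phi_bD_b=0$. Thus, for $g$ on $M$,
$$\sum_b\|D_b^*g\|^2=\|\nabla g\|^2+d\|g\|^2,\qquad\sum_b\|D_bg\|^2=\|\nabla g\|^2.$$
Enlarge the sum over $\alpha$ to all pairs $(a,b)$, and use that $K_a$ commutes with $\Delta$. In either expansion, the $(i,i)$ terms then sum to at most $\langle f,H_i(H_i+d)f\rangle$.

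For $i\ne j$, operators in the two variables commute. Moving the two factors $D$, or the two factors $K$, across the inner product gives
$$\langle(D_b^i)^*K_a^if,(D_b^j)^*K_a^jf\rangle=\langle D_b^jK_a^if,D_b^iK_a^jf\rangle=\langle D_b^iK_a^if,D_b^jK_a^jf\rangle.$$
By (4), the sum of $\|D_b^jK_a^if\|^2$ over all $(a,b)$ equals $\langle f,H_iH_jf\rangle$. Apply Cauchy–Schwarz to the middle expression. In either expansion, the $(i,j)$ terms then sum to at most $\langle f,H_iH_jf\rangle$.

So both $\sum_\alpha\|U_\alpha f\|^2$ and $\sum_\alpha\|V_\alpha f\|^2$ are at most $\langle f,HLf\rangle$. This proves (7).

**Step 3: moving the weight.** We claim that
$$\sum_\alpha\|L^{-1/2}B_\alpha f\|^2\le48\langle f,Hf\rangle.\tag{8}$$
On the sphere, multiplication by $\phi_b$ changes the degree $\ell$ of a spherical harmonic by one, and the eigenvalues are $\lambda_\ell=\ell(\ell+d-1)/d$. On the torus, it changes the absolute frequency $\ell$ in one circle factor by one, and $\lambda_\ell=\ell^2$. In both cases $\lambda_{\ell+1}-\lambda_\ell\le\lambda_\ell+d$.

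It follows that $X_\alpha$, and hence $B_\alpha$, maps the $\lambda$-eigenspace of $L$ into the spectral subspace for $[\lambda/2,2\lambda]$.

Write $f=\sum_kf_k$, where $f_k$ lies in the spectral subspace of $L$ for $[2^k,2^{k+1})$. Then $B_\alpha f_k$ lies in blocks $k-1$, $k$ and $k+1$. By (7),
$$\sum_\alpha\|L^{-1/2}B_\alpha f\|^2\le3\sum_k2^{1-k}\sum_\alpha\|B_\alpha f_k\|^2\le3\sum_k2^{1-k}\cdot4\cdot2^{k+1}\langle f_k,Hf_k\rangle.$$
This is (8).

**Step 4: conclusion.** For $s\ge0$ let $G_s=(L+s)^{-1}$, and define the symmetric operator
$$A_\alpha=\int_0^\infty G_sB_\alpha G_s\,ds.$$
Since $\int_0^\infty G_s^2\,ds=L^{-1}$, we have
$$\int_0^\infty\langle G_sf,HG_sf\rangle\,ds=Q(f),\qquad\int_0^\infty\|L^{1/2}G_sg\|^2ds=\|g\|^2.\tag{9}$$
The identity $[G_s,X_\alpha]=-G_sB_\alpha G_s$ gives
$$[A_\alpha,X_\alpha]=\int_0^\infty G_s\big([B_\alpha,X_\alpha]-2B_\alpha G_sB_\alpha\big)G_s\,ds.$$
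Apply (6) and (8) to $G_sf$, and use $G_s\le L^{-1}$. By (9),
$$\sum_\alpha\langle f,[A_\alpha,X_\alpha]f\rangle\ge\big(2(d-2)-96\big)Q(f)\ge d\,Q(f).$$
On the other hand, the left side equals
$$2\sum_\alpha\langle X_\alpha f,A_\alpha f\rangle=2\sum_\alpha\int_0^\infty\langle L^{1/2}G_sX_\alpha f,\ L^{-1/2}B_\alpha G_sf\rangle\,ds.$$
By Cauchy–Schwarz, (8) and (9), this is at most $2\sqrt{48\,\mathcal E(f)Q(f)}$. The proposition follows. ∎

### Proof of Theorem 2(a)

Killing fields preserve distances, so $(K_a^i+K_a^j)\rho_{ij}=0$. Thus
$$X_\alpha\rho_{ij}=\big(\phi_b(x_i)-\phi_b(x_j)\big)K_a^i\rho_{ij}.$$
Chordal distance is at most geodesic distance, so (4) gives $\sum_\alpha(X_\alpha\rho_{ij})^2\le\rho_{ij}^2$. Applying this to the critical pair, we obtain
$$\sum_\alpha(X_\alpha R)^2\le R^2\quad\text{almost everywhere}.\tag{10}$$

The spectral gap of $H$ gives $\operatorname{Var}f\le(d+1)Q(f)$. For a test function $g$, the function $f=g(\log R)$ is Lipschitz. Proposition 6 and (10) yield
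$$\operatorname{Var}g(\log R)\le\frac{192(d+1)}{d^2}\,\mathbb E g'(\log R)^2.$$
Lemma 4 completes the proof. ∎

## 4. Proof of Theorem 1

We begin with estimates that hold for every property. Put
$$Z=\max\{Y,-2\log n\}.$$
By (1), if $Z$ has width $O(\sigma)$ with $\sigma\ge1$, then so does $Y$.

Fix a test function $g$, and set
$$f=g(Z),\qquad J=\mathbb E g'(Z)^2.$$
The function $f$ is Lipschitz. Let $I_{ij}$ be the indicator that $\{i,j\}$ is critical and $p(R)>n^{-2}$. Almost everywhere,
$$\nabla_if=g'(Z)\,h(R)\sum_{j\ne i}I_{ij}\xi_{ij}.\tag{11}$$
By (10) and $Rh(R)\le d$, we have $\mathcal E(f)\le d^2J$. So Proposition 6 and the last bound of Lemma 5 give, respectively,
$$Q(f)\le192J,\qquad\|\nabla f\|^2\le Cn^{4/d}(\log n)J.\tag{12}$$

Now suppose that $\mathcal F$ is symmetric. Each vertex then belongs to the critical pair with probability $2/n$. So $\nabla_if$ vanishes outside a set of measure $2/n$.

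Let $q=1+e^{-2t}$, so that $2/q-1=\tanh t$. The gradient bound, hypercontractivity and Hölder's inequality give
$$\|\nabla_iT_tf\|_2^2\le\|\nabla_if\|_q^2\le(2/n)^{\tanh t}\|\nabla_if\|_2^2.$$
Since $\tanh t\ge t/2$ on $[0,1]$, summing over $i$ and using (12) gives
$$\|\nabla T_tf\|^2\le Cn^{4/d-t/2}(\log n)J\qquad(0\le t\le1).$$

Take $s=8/d$. Then
$$\operatorname{Var}T_sf=2\int_s^1\|\nabla T_tf\|^2dt+\operatorname{Var}T_1f\le CJ+Cn^{4/d-1/2}(\log n)J\le CJ.$$
Here we used $\operatorname{Var}T_1f\le\|\nabla T_1f\|^2$ and $d\ge100$.

Finally, $1-e^{-16x}\le17x/(1+x)$ for $x\ge0$. Hence
$$\operatorname{Var}f-\operatorname{Var}T_sf=\langle f,(1-e^{-16H/d})f\rangle\le17Q(f)\le CJ.$$
So $\operatorname{Var}g(Z)\le C\,\mathbb E g'(Z)^2$, and Lemma 4 proves Theorem 1. ∎

## 5. Proof of Theorem 2(b)

Since $Y$ is a $d$-Lipschitz function of $\log R$, part (a) shows that $Y$ has width $O(\sqrt d)$. If $d<\log n$, then $w(n,d)=\sqrt d$ and we are done.

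Assume $d\ge\log n$, and keep the notation of (11). By Lemma 4, it suffices to prove
$$V:=\operatorname{Var}f\le C\Big(1+\frac{\log^2n}d\Big)J.\tag{13}$$

**Duality.** Let $v\in W^{2,2}(M^n)$ solve $Hv=f-\mathbb Ef$. Then
$$\|\nabla v\|^2\le V,\qquad\sum_{i\ne j}\|\nabla_j\nabla_iv\|^2=\sum_{i\ne j}\langle H_iv,H_jv\rangle\le\|Hv\|^2=V.\tag{14}$$
Here and below, sums run over ordered pairs.

Put $\ell_{ij}=\log(e/p(\rho_{ij}))\ge1$. When $I_{ij}=1$, we have $\ell_{ij}\le C\log n$ and $p(R)^{-2/d}\le e^4$. Lemma 5 then gives $h(R)^2\le C\ell_{ij}$.

Insert (11) into $V=\mathbb E[\nabla f\cdot\nabla v]$. At most two of the $I_{ij}$ are nonzero, so Cauchy–Schwarz gives
$$V^2\le CJ\sum_{i\ne j}\mathbb E\big[I_{ij}\ell_{ij}(\xi_{ij}\cdot\nabla_iv)^2\big].\tag{15}$$

Let $\mathbb E_j$ denote integration over $x_j$ alone. In the tangent space at $x_i$, decompose
$$\nabla_iv=a_{ij}+b_{ij},\qquad a_{ij}=\mathbb E_j\nabla_iv.$$

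**The terms $b_{ij}$.** As a function of $x_j$, the variable $\ell_{ij}-1$ is standard exponential. So $\mathbb E_je^{\ell_{ij}/2}=2\sqrt e$. For a scalar function $b$ of $x_j$, the entropy inequality gives
$$\tfrac12\mathbb E_j[\ell_{ij}b^2]\le\operatorname{Ent}_j(b^2)+\log(2\sqrt e)\,\mathbb E_jb^2.$$
If $\mathbb E_jb=0$, the logarithmic Sobolev and Poincaré inequalities bound the right side by $C\,\mathbb E_j|\nabla_jb|^2$. Apply this to each component of $b_{ij}$ and use (14):
$$\sum_{i\ne j}\mathbb E\big[\ell_{ij}|b_{ij}|^2\big]\le CV.\tag{16}$$
Since $\sum_jI_{ij}\le1$ and $|a_{ij}|^2\le2|\nabla_iv|^2+2|b_{ij}|^2$, it also follows that
$$\sum_{i\ne j}\mathbb E\big[I_{ij}|a_{ij}|^2\big]\le CV.\tag{17}$$

**The terms $a_{ij}$.** For a fixed unit tangent vector $a$ at $x_i$,
$$\mathbb P_{x_j}\big(|\xi_{ij}\cdot a|>t/\sqrt d\big)\le3e^{-ct^2}.\tag{18}$$
On the sphere this is standard, because $\xi_{ij}$ is a uniform unit vector in $\mathbb R^d$.

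On the torus, $\xi_{ij}=\theta/|\theta|$ with $\theta$ uniform in $[-\pi,\pi]^d$. Lemma 5 gives $\mathbb P(|\theta|\le\sqrt d/2)\le2^{-d}$, and Hoeffding's inequality gives $\mathbb P(|\theta\cdot a|>t/2)\le2e^{-ct^2}$. These imply (18) for $t\le\sqrt d$. For larger $t$ the event is empty.

Choose $t^2=C\log n$ so that the bound in (18) is at most $n^{-2}$. Since $a_{ij}$ does not depend on $x_j$,
$$\mathbb E\big[I_{ij}(\xi_{ij}\cdot a_{ij})^2\big]\le\frac{C\log n}d\,\mathbb E\big[I_{ij}|a_{ij}|^2\big]+n^{-2}\|\nabla_iv\|^2.$$
Sum this using (14) and (17). Recalling that $I_{ij}\ell_{ij}\le CI_{ij}\log n$, we get
$$\sum_{i\ne j}\mathbb E\big[I_{ij}\ell_{ij}(\xi_{ij}\cdot a_{ij})^2\big]\le C\Big(\frac{\log^2n}d+\frac{\log n}n\Big)V.$$
Together with (15) and (16), this proves (13). ∎

## 6. Proof of Theorem 2(c)

If $w(n,d)$ is below a large absolute constant, take the property of containing the edge $12$, with $p_-=1/4$ and $p_+=3/4$. We may therefore assume that $w(n,d)$ is large, so that $n$ and $d$ are both large.

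Let $\mathcal F$ be the property that **vertices 1 and 2 have a common neighbour**. Work on the unit sphere, and join two points when their inner product is at least $t$. Write $\bar p(t)$ for the edge probability.

Conditionally on $x_1,x_2$, choose orthonormal vectors $e_1,e_2$ with
$$x_1=e_1\cos\beta+e_2\sin\beta,\qquad x_2=e_1\cos\beta-e_2\sin\beta,\qquad\beta\in(0,\pi/2).$$
The pairs $(y_j,z_j)=(x_j\cdot e_1,x_j\cdot e_2)$, for $j\ge3$, are independent of each other and of $\beta$. The property holds exactly when $S(\beta)\ge t$, where
$$S(\gamma)=\max_{j\ge3}\big(y_j\cos\gamma-|z_j|\sin\gamma\big).$$
Note that $S(\gamma)/\cos\gamma$ is nonincreasing in $\gamma$. Let $\tau$ be a median of the continuously distributed variable $S(\pi/4)$.

**A lower bound for $\tau$.** Put $s^2=\frac12\min\{1,(\log n)/d\}$. The pair $(y_j,z_j)$ is rotationally symmetric, and
$$\mathbb P(y_j^2+z_j^2\ge s^2)=(1-s^2)^{(d-1)/2}\ge e^{-ds^2}\ge n^{-1/2}.$$
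If some pair has length at least $s$ and polar angle in $[-\pi/12,\pi/12]$, then $S(\pi/4)\ge s/2$. Therefore
$$\mathbb P\big(S(\pi/4)<s/2\big)\le\exp\Big(-\frac{n-2}{12\sqrt n}\Big)<\frac12.$$
So $\tau\ge s/2$, and hence $d\tau^2\ge\frac18\min\{d,\log n\}$.

**Two levels.** Put $\tau'=\tau\sqrt{1+d^{-1/2}}$.

If $\beta\ge\pi/4$ and $S(\pi/4)<\tau$, then $S(\beta)<\tau$. These two events are independent, and each has probability $1/2$. Thus
$$\mathbb P(S(\beta)\ge\tau)\le3/4.$$

The event $\cos2\beta=x_1\cdot x_2\ge d^{-1/2}$ has probability at least $c$. If it occurs and $S(\pi/4)\ge\tau$, then
$$S(\beta)\ge\sqrt2\,\tau\cos\beta=\tau\sqrt{1+\cos2\beta}\ge\tau'.$$
Thus $\mathbb P(S(\beta)\ge\tau')\ge c$. In particular $\tau'<1$.

Set $p_-=\bar p(\tau')$ and $p_+=\bar p(\tau)$. The function $\bar p(t)$ is proportional to $\int_t^1(1-y^2)^{(d-2)/2}dy$. For $0<t<1$ this integral is at most $(1-t^2)^{d/2}/(td)$, so $-(\log\bar p)'(t)\ge td$. Consequently
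$$\log\frac{p_+}{p_-}\ge\frac d2(\tau'^2-\tau^2)\ge\frac{\min\{d,\log n\}}{16\sqrt d}\ge\frac{w(n,d)-1}{16}.$$
This completes the proof. ∎

## 7. Proof of Theorem 3

Call a map between metric probability spaces *admissible* if it is Lipschitz and pushes the first measure forward to the second. It need not be injective.

Applying a $\kappa$-Lipschitz map to every point increases $R$ by a factor of at most $\kappa$. So if there are admissible $\kappa$-Lipschitz maps in both directions between $N$ and $N'$, then for every property,
$$\mathbb P(R_{N'}\le r/\kappa)\le\mathbb P(R_N\le r)\le\mathbb P(R_{N'}\le\kappa r).\tag{19}$$

As in [14, Lemma 4.2], the quotient map $[0,2\pi]^d\to\mathbb T^d$ and the fold $\theta\mapsto(2|\theta_k|)_k$ are admissible and $2$-Lipschitz. So (a) follows from Theorem 2(a) and (19).

For (b), let $d=\dim N$. It suffices to construct admissible maps in both directions between $N$ and $[0,1]^d$.

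**Lemma 7.** *A $k$-simplex with a positive Lipschitz probability density admits a measure-preserving bi-Lipschitz map onto the uniform cube $[0,1]^k$.*

*Proof.* Kuperberg [11, Theorem 3] proves that two simplicial measures of equal mass on a compact connected PL manifold are equivalent by a PL homeomorphism. Here a measure is simplicial if it has constant positive density on each top-dimensional simplex of some triangulation. So there is a PL homeomorphism from the simplex to the cube that preserves normalised volume. It carries the given density to a positive Lipschitz density on the cube.

Now apply the Knothe–Rosenblatt map [10]. Its $l$th component is the conditional distribution function of the $l$th coordinate, given the earlier ones. This component is Lipschitz, depends only on the first $l$ coordinates, and increases in the $l$th at a rate bounded below. The map is therefore bi-Lipschitz, and it carries the density to the uniform one. ∎

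Take a smooth triangulation of $N$ and subdivide it barycentrically. The vertices can then be coloured $0,\dots,d$ so that each $d$-simplex receives every colour.

We use the following elementary fact. If a geodesic space is covered by finitely many closed sets, then a continuous map that is Lipschitz on each of them is Lipschitz.

**From $N$ to the cube.** The colouring defines a simplicial map from $N$ to the standard simplex $\Delta^d$. It restricts to a diffeomorphism on each closed $d$-simplex, so it is Lipschitz. The density of the image measure is a finite sum of positive Lipschitz functions. Composing with the map of Lemma 7 gives an admissible map.

**From the cube to $N$.** Since $N$ is a connected manifold, there is a sequence $\tau_0,\dots,\tau_m$ of $(d-1)$-faces with the following properties:

- consecutive faces $\tau_{k-1},\tau_k$ are distinct faces of a $d$-simplex $\sigma_k$;
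- every $(d-1)$-face occurs among the $\tau_k$, and every $d$-simplex occurs among the $\sigma_k$.

Number the vertices of $\tau_0$ by $1,\dots,d$. Passing from $\tau_{k-1}$ to $\tau_k$ replaces one vertex. The new vertex inherits the number $j_k$ of the old one. Every number occurs among the $j_k$, since each vertex of $\tau_0$ is absent from some face.

Let $y=(y_1,\dots,y_d)$ be barycentric coordinates on $\Delta^{d-1}$. Put $t_0=0$ and $t_k(y)=t_{k-1}(y)+y_{j_k}$, so that $t_m\ge1$. The convex polytope
$$\Omega=\{(y,t):y\in\Delta^{d-1},\ 0\le t\le t_m(y)\}$$
is the union of the $d$-simplices $\Omega_k=\{t_{k-1}(y)\le t\le t_k(y)\}$.

Map $\Omega_k$ simplicially onto $\sigma_k$, sending its lower and upper faces to $\tau_{k-1}$ and $\tau_k$ according to the numbering. Consecutive maps agree on their common face. A point lying in two of the $\Omega_k$ lies in all the intermediate ones. So these maps define a Lipschitz map $\Omega\to N$.

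Give $\Omega_k$ the pullback of the measure on $\sigma_k$, divided by the number of occurrences of $\sigma_k$ in the sequence. The map $\Omega\to N$ is then admissible. The resulting density $\psi$ on $\Omega$ is bounded above and below by positive constants. In the interior of $\Omega_k$ it agrees with a Lipschitz function $\psi_k$, which we extend to a Lipschitz function on $\Omega$.

The function
$$\Psi(y,t)=\int_0^t\psi(y,s)\,ds=\sum_k\int_{\min\{t,t_{k-1}(y)\}}^{\min\{t,t_k(y)\}}\psi_k(y,s)\,ds$$
is Lipschitz, and it increases in $t$ at a rate bounded below. So $\chi(y)=\Psi(y,t_m(y))$ is a positive Lipschitz probability density on $\Delta^{d-1}$. Moreover,
$$(y,t)\longmapsto\big(y,\ \Psi(y,t)/\chi(y)\big)$$
is a bi-Lipschitz map of $\Omega$ onto $\Delta^{d-1}\times[0,1]$, and it carries $\psi$ to the measure $\chi(y)\,dy\,ds$.

Applying Lemma 7 to the first factor gives an admissible map $[0,1]^d\to\Omega$, and hence an admissible map $[0,1]^d\to N$. Part (b) now follows from part (a) and (19). ∎
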